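\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Eigenforms on dihedral and collapsing\\ gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

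\begin{document}
\maketitle

\begin{abstract}
We prove that the $L^2$ eigenvalues of the Hodge Laplacian on an ALF gravitational instanton have a finite accumulation point if and only if its mass is negative. There are $D_n$ ALF spaces with no non-zero eigenvalue for every $n\geq3$, and with arbitrarily many for every $n\geq 2$. We also find eigenforms on gravitational instantons of types ALG, ALG*, ALH and ALH*.
\end{abstract}

\tableofcontents

\section{Introduction}

The scalar Laplacian on a complete non-compact Ricci-flat manifold has spectrum $[0,\infty)$ \cite{Wang}. Any $L^2$ eigenvalue is therefore embedded in the essential spectrum, and it is a delicate matter to decide whether one exists. When the holonomy is special the question has a physical meaning too, since $L^2$ eigenforms with non-zero eigenvalue describe massive states in string theory and M-theory.

Acharya, Cabrera, Corbo and Lotay \cite{ACCL} reduced the problem for forms on a gravitational instanton to the problem for functions, and solved it for the ALE and multi-Taub--NUT families. They asked what happens on the remaining ALF spaces, those of type $D_n$. Here we treat these spaces, and we produce eigenforms in each of the four types of slower volume growth.

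\subsection{Gravitational instantons}

\begin{dfn}
By a \emph{gravitational instanton} we mean a connected, complete, non-compact, non-flat hyperk\"ahler $4$-manifold whose curvature is square-integrable.
\end{dfn}

\begin{rmk}
By \cite[Theorem 1.2]{SunZhang} there are six types: ALE, ALF, ALG, ALG*, ALH and ALH*. An ALF space is either multi-Taub--NUT (type $A_n$) or dihedral (type $D_n$, $n\geq0$). It has a circle of finite length $L$ at infinity. In type $D_n$ its mass is a positive multiple of $n-2$, and in type $A_n$ its mass is positive.
\end{rmk}

\begin{eg}
Up to scale, the only $D_0$ space is the Atiyah--Hitchin manifold \cite{AH}. Its double cover is one point in a continuous family of $D_1$ spaces, found by Dancer \cite{Dancer}.
\end{eg}

\subsection{Results}

Let $\E^k(\lambda)$ be the space of $L^2$ $k$-forms $\alpha$ with $\Delta\alpha=\lambda\alpha$. The following is known.

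\begin{thm}[{\cite[Theorems 1.8, 1.14, Corollaries 1.13, 1.15]{ACCL}}]\label{thm:known}
On a gravitational instanton and for $\lambda\neq0$, the spaces $\E^0(\lambda),\dots,\E^4(\lambda)$ are all zero or all non-zero. They are zero in types ALE and $A_n$ ALF. On the Atiyah--Hitchin manifold and its double cover they are non-zero for infinitely many $\lambda$.
\end{thm}

The last statement rests on \cite{BSS,GM}, where the $\SO(3)$ symmetry of these two metrics is used to separate variables. The first statement has the following exact form. Relations of this kind go back to Hawking and Pope \cite{HP}, and we include it for convenience.

\begin{prop}\label{prop:mult}
On a complete hyperk\"ahler $4$-manifold, $\E^k(\lambda)$ is isomorphic to the sum of $\binom4k$ copies of $\E^0(\lambda)$ for all $\lambda\neq0$.
\end{prop}

We therefore call $\lambda\neq0$ an \emph{eigenvalue} if $\E^0(\lambda)\neq0$. Every statement below about eigenvalues holds for forms of every degree. Our first main result covers all dihedral ALF spaces.

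\begin{thm}\label{thm:ALF}
Let $(M,g)$ be a $D_n$ ALF gravitational instanton with circle length $L$.
\begin{itemize}
\item[(a)] If $n\leq1$, there is a sequence of eigenvalues strictly increasing to $4\pi^2/L^2$.
\item[(b)] If $n\geq2$, then $\sum_{0<\lambda\leq\Lambda}\dim\E^0(\lambda)<\infty$ for every $\Lambda>0$.
\end{itemize}
Thus the eigenvalues of an ALF gravitational instanton have a finite accumulation point if and only if its mass is negative.
\end{thm}

A $D_n$ space is determined by its three K\"ahler classes and by $L$, and $L$ can be varied freely (Theorem \ref{thm:Torelli}). In positive mass, a long circle removes all the eigenvalues.

\begin{thm}\label{thm:vanish}
Fix the K\"ahler classes of any $D_n$ ALF gravitational instanton with $n\geq3$. There is $L_0$ such that, for all $L\geq L_0$, the $D_n$ ALF metric with these classes and circle length $L$ has $\E^k(\lambda)=0$ for all $k$ and all $\lambda\neq0$.
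\end{thm}

It is asked in \cite[Remark 1.16]{ACCL} whether the last statement of Theorem \ref{thm:known} extends to other $D_n$ spaces. By Theorems \ref{thm:ALF} and \ref{thm:vanish}, it extends to the entire $D_1$ family, and it fails for members of every $D_n$ family with $n\geq3$. Positive mass does not by itself exclude eigenvalues, however.

\begin{thm}\label{thm:exist}
\begin{itemize}\item[]
\item[(a)] For every $N$, there are gravitational instantons with at least $N$ distinct eigenvalues of type ALG, of type ALH, and of type $D_n$ ALF for each $n\geq2$.
\item[(b)] There are gravitational instantons of type ALG* and of type ALH* with an unbounded sequence of eigenvalues. They have an isometric involution for which the odd $L^2$ functions admit an orthonormal basis of eigenfunctions.
\end{itemize}
\end{thm}

So the list of vanishing results in Theorem \ref{thm:known} cannot be lengthened.

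\begin{cor}
Among the classes ALE, $A_n$ ALF, $D_n$ ALF (for any fixed $n$), ALG, ALG*, ALH and ALH*, exactly the first two consist entirely of manifolds without eigenvalues.
\end{cor}

\begin{rmk}
We expect that a $D_n$ space with $n\geq2$ has only finitely many eigenvalues in total. We do not prove this: Theorem \ref{thm:ALF}(b) leaves room for a sequence tending to infinity. Nor do we know whether some $D_2$ space has no eigenvalues at all.
\end{rmk}

\begin{rmk}
Using a symmetry to lift the essential spectrum above an eigenvalue is a standard device for waveguides \cite{ELV}. The closest analogues of Theorem \ref{thm:vanish} that we know are the results of Christiansen and Datchev \cite{CD} for cylindrical ends with mild trapping. We assume nothing about trapping, and use Carleman estimates in the manner of \cite{Burq,CV,FH}. The approximate metrics in Sections \ref{sec:vanish} and \ref{sec:exist} follow those of Biquard--Minerbe \cite{BM}, and of Sen \cite{Sen}, Foscolo \cite{Foscolo}, Schroers--Singer \cite{SS} and Salm \cite{Salm}. We carry out the gluing again because we need particular estimates and symmetries.
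\end{rmk}

\subsection{Summary}

Section \ref{sec:dfns} fixes notation and recalls the classification results that we use. Section \ref{sec:fund} proves Proposition \ref{prop:mult}, separates variables on the model end, and gives a perturbation lemma for hyperk\"ahler triples.

In Section \ref{sec:neg} we prove Theorem \ref{thm:ALF}(a). The Torelli theorem gives every $D_1$ space an $\mathrm{O}(2)$ symmetry, and one character of this group cannot occur among functions that are constant on the circles at infinity.

In Section \ref{sec:nonneg} we prove Theorem \ref{thm:ALF}(b) by a weighted estimate that is uniform across the thresholds of the continuous spectrum. The massless case $n=2$ needs an extra argument.

Theorems \ref{thm:vanish} and \ref{thm:exist} are proved in Sections \ref{sec:vanish} and \ref{sec:exist}. Section \ref{sec:physics} comments on the physics.

\section{Definitions}\label{sec:dfns}

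\subsection{Eigenforms}

We use $\Delta=\d\d^*+\d^*\d$, and all forms are real. Elements of $\E^k(\lambda)$ are smooth. On a complete manifold there are cut-off functions exhausting $M$ whose gradients tend uniformly to zero. Integrating by parts against them shows that $\alpha\in\E^k(\lambda)$ has $\d\alpha,\d^*\alpha\in L^2$ and $\lambda\norm{\alpha}^2_{L^2}=\norm{\d\alpha}_{L^2}^2+\norm{\d^*\alpha}_{L^2}^2$. Hence eigenvalues are positive, and $\E^0(0)=0$ when the volume is infinite.

\subsection{Asymptotic conditions}

Let $V>0$ be harmonic on an open set in $\R^3$ or in a quotient of $\R^3$ by translations. Let $P$ be a circle bundle with fibre $\R/2\pi\mathbb{Z}$, vertical generator $\xi$ and connection $\eta$ satisfying $\d\eta=*\d V$. The Gibbons--Hawking metric and its triple of K\"ahler forms are
\begin{equation}\label{eq:GH}
g_V=V|\d x|^2+V^{-1}\eta^2,\qquad \omega_{V,a}=\d x_a\wedge\eta+V*\d x_a .
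\end{equation}
After a change of sign, all our hyperk\"ahler triples have the same handedness as this one. We write $\Delta_V$ for the Laplacian of $g_V$ and $\sigma$ for the half-turn of the fibres.

Put $r=|x|$ and $m=n-2$, and take $V=1+m/r$ for large $r$. The bundle $P$ has even degree, so $\SO(3)$ acts on it preserving $\eta$. This action commutes with an involution $\iota$ which covers $x\mapsto-x$ and reverses $\eta$. The structure \eqref{eq:GH} and the action of $\SO(3)\times\{1,\sigma\}$ descend to $P/\iota$.

\begin{dfn}\label{dfn:ALF}
A gravitational instanton $(M,g,\omega)$ is \emph{$D_n$ ALF with circle length $2\pi$} if its end can be identified with that of $P/\iota$ so that, for all $i$,
\begin{equation}\label{eq:ALF}
|\nabla^i(g-g_V)|+|\nabla^i(\omega-\omega_V)|=O(r^{-3-i}).
\end{equation}
Other circle lengths are obtained by scaling. We extend $r$ to a function $r\geq1$ on $M$.
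\end{dfn}

That the rate $3$ can always be achieved is \cite[Theorem 1.1]{CC}, whose proof is carried out for the triple. We also need the following results from \cite[Theorem 1.2 and Corollary 1.4]{CC} and \cite{Kronheimer}.

\begin{thm}\label{thm:Torelli}
All $D_n$ ALF spaces have the same underlying oriented manifold $M_n$, of Euler characteristic $n+1$. We have $H^2(M_0;\R)=0$ and $M_1\cong\mathbb{CP}^2\setminus\mathbb{RP}^2$. For $n\geq3$, $M_n$ is the minimal resolution of $\mathbb{C}^2/\Gamma$, with $\Gamma$ binary dihedral of order $4m$.

Suppose that three classes in $H^2(M_n;\R)$ do not vanish simultaneously on any integral class of square $-2$; this holds for the K\"ahler classes of any $D_n$ ALF structure. Then for each $L>0$ they are the classes of a $D_n$ ALF triple with circle length $L$, which is unique up to diffeomorphism. For $n\geq3$ they are also the classes of an ALE triple, asymptotic to the flat triple on $\mathbb{C}^2/\Gamma$ with rate $4$.
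\end{thm}

\begin{eg}\label{eg:AH}
The double cover $M_{\mathrm{AH}}$ of the Atiyah--Hitchin manifold is $D_1$ ALF. Its deck transformation preserves the triple, and the identification in Definition \ref{dfn:ALF} can be chosen so that it equals $\sigma$ on the end; see \cite{AH} and \cite[\S1.4]{SS}.
\end{eg}

\begin{rmk}\label{rmk:type}
We recognise types as follows \cite{SunZhang}. An asymptotic cone of dimension $3$, $2$ or $1$ means ALF, ALG or ALG*, and ALH or ALH*, respectively. The starred types are those in which the volumes of unit balls tend to zero at infinity. An ALF space is dihedral when its cone is $\R^3/{\pm1}$, and then $n$ is read off from the Euler characteristic.
\end{rmk}

\section{Fundamentals}\label{sec:fund}

\subsection{Forms and functions}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
Let $\mathcal{C}$ be the space of coclosed forms in $\E^1(\lambda)$. The identity $\lambda\alpha=\d\d^*\alpha+\d^*\d\alpha$ gives $\E^1(\lambda)\cong\E^0(\lambda)\oplus\mathcal{C}$. Split $\E^2(\lambda)=\E^2_+\oplus\E^2_-$ by duality. The maps $\d^\pm:\mathcal{C}\to\E^2_\pm$ and $\d^*:\E^2_\pm\to\mathcal{C}$ satisfy $2\d^*\d^\pm=\lambda$ and $2\d^\pm\d^*=\lambda$, so $\E^2_+\cong\mathcal{C}\cong\E^2_-$. Since $\Delta(\sum f_a\omega_a)=\sum(\Delta f_a)\omega_a$, we have $\E^2_+\cong\E^0(\lambda)^{\oplus3}$. The Hodge star deals with degrees $3$ and $4$.
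\end{proof}

\subsection{Fourier decomposition}

Let $V=1+m/r$. The $L^2$ functions on a level set of $r$ in $P/\iota$ split into spaces $\Y_{s,j}$ of monopole harmonics, indexed by integers $s\geq0$ and $j\geq|m|s$. On $\Y_{s,j}$ we have $-\xi^2=s^2$, and the horizontal Laplacian over the unit sphere equals $j(j+1)-m^2s^2$. For $s\geq1$, $\Y_{s,j}$ is the spin $j$ representation of $\SO(3)$. The space $\Y_{0,j}$ consists of ordinary spherical harmonics if $j$ is even, and is zero if $j$ is odd. For $Y\in\Y_{s,j}$, \eqref{eq:GH} gives
\begin{gather}
V(\Delta_V-\lambda)\bigl(r^{-1}y(r)Y\bigr)=r^{-1}(-y''+qy)Y,\label{eq:ODE}\\
q=\frac{j(j+1)}{r^2}+\frac{m(2s^2-\lambda)}{r}+s^2-\lambda.\label{eq:q}
\end{gather}

\begin{lem}\label{lem:quasi}
Let $M$ be $D_n$ ALF with $n\leq1$ and circle length $2\pi$. Fix non-zero $Y\in\Y_{1,j}$ and $y\in C_c^\infty(-1,1)$. For large $R$ put
\[
f_R=r^{-1}y\bigl(R^{-3/4}(r-R)\bigr)Y,\qquad\lambda_R=1-|m|/R .
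\]
Then $\norm{(\Delta-\lambda_R)f_R}_{L^2}\leq CR^{-5/4}\norm{f_R}_{L^2}$ and $\norm{f_R}_{H^4}\leq C\norm{f_R}_{L^2}$.
\end{lem}

\begin{proof}
Here $\lambda_R=V(R)$, so $q=V(V-V(R))+O(r^{-2})=O(R^{-5/4})$ on the support of $f_R$. The second derivative in \eqref{eq:ODE} contributes $O(R^{-3/2})$, and $\Delta-\Delta_V$ contributes $O(R^{-3})$. The last bound is clear.
\end{proof}

\subsection{Perturbing triples}

We use Donaldson's formulation of the hyperk\"ahler condition \cite{Donaldson}. Let $\omega$ be a triple of closed $2$-forms on a connected non-compact $4$-manifold such that
\[
\omega_a\wedge\omega_b=2(\delta_{ab}+Q_{ab})\mu,
\]
where $\mu$ is a volume form, $Q$ is trace-free and $1+Q$ is positive definite. There is a unique metric $g$ with volume form $\mu$ for which the $\omega_a$ are self-dual. It depends smoothly and pointwise on $\omega$, and it is hyperk\"ahler if $Q=0$.

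Suppose that $g$ is complete, and that for a constant $A$ and a smooth function $\ell\geq A^{-1}$ with $|\d\ell|\leq\frac12$ we have
\begin{equation}\label{eq:bounds}
\begin{gathered}
\ell^{2+i}|\nabla^i\Rm|+\ell^i|\nabla^i\omega|\leq A\quad(0\leq i\leq6),\\
\nu(x):=\bigl(\vol B(x,\ell(x))\bigr)^{1/2}\geq A^{-1}.
\end{gathered}
\end{equation}
For a tensor $T$ put $\norm{T}_*^2=\sum_{i\leq6}\int\ell^{2i}|\nabla^iT|^2$.

\begin{lem}\label{lem:glue}
There are $\delta,C>0$, depending only on $A$, with the following property. If $\norm{Q}_*\leq\delta$, then there is a triple $\beta$ of smooth exact $2$-forms such that $\omega+\beta$ is hyperk\"ahler and
\[
\norm{\beta}_*+\sum_{i\leq3}\sup\nu\ell^i|\nabla^i\beta|\leq C\norm{Q}_*.
\]
Moreover $|\beta|\to0$ at infinity, and $\beta$ is preserved by every diffeomorphism preserving $\omega$. If $g$ has $L^2$ curvature then so does the new metric.
\end{lem}

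\begin{proof}
On $B(x,\ell(x))$ the function $\ell$ varies by a bounded factor, and the Ricci curvature is at least $-C\ell(x)^{-2}$. So the local Sobolev inequalities hold there, for averaged norms, with uniform constants \cite{SC}. Using them and Kato's inequality to pass from $L^2$ to $L^4$, $L^8$ and $L^\infty$, we get
\begin{equation}\label{eq:Sob}
\nu\ell^i|\nabla^iT|(x)\leq C\norm{T}_{*,B(x,\ell(x))}\qquad(i\leq3).
\end{equation}
In particular $|T|\to0$ at infinity if $\norm{T}_*<\infty$, and $\norm{T_1\otimes T_2}_*\leq C\norm{T_1}_*\norm{T_2}_*$. Also $\sup|Q|\leq C\delta$.

We claim that a closed self-dual form $\alpha=\sum f_a\omega_a$ in $L^2$ is zero. For any functions $h_1,h_2,h_3$ there is the pointwise identity
\[
\Bigl|\sum\d h_a\wedge\omega_a\Bigr|^2\mu=\bigl(1+O(|Q|)\bigr)|\d h|^2\mu\pm\sum\epsilon_{abc}\,\d h_a\wedge\d h_b\wedge\omega_c,
\]
as one checks for the standard triple on $\R^4$. The last term is exact. Take $h=\chi f$, with $\chi$ a compactly supported cut-off. Since $\sum\d f_a\wedge\omega_a=0$, we obtain $\norm{\d(\chi f)}_{L^2}\leq C\sup|\d\chi|\,\norm{f}_{L^2}$. So $f$ is constant, and it vanishes because the volume is infinite.

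Let $\mathcal{B}$ be the $L^2$ closure of $\d\Omega^1_c$. Its elements are closed and pair trivially with closed compactly supported forms, so they are exact. By Stokes' theorem $\norm{\beta}_{L^2}^2=2\norm{\beta^+}_{L^2}^2$ on $\mathcal{B}$. Hence $\beta\mapsto\beta^+$ has closed range in $L^2\Omega^2_+$, and by the claim it is onto. Call its inverse $\mathcal{T}$.

If $\beta=\mathcal{T}\alpha$ then $\d\beta=0$ and $\d^*\beta=2\d^*\alpha$. So $\nabla^*\nabla\beta-2\d\d^*\alpha$ is a contraction of $\Rm$ with $\beta$. Differentiate this equation $i-1$ times, pair with $\ell^{2i}\chi^2\nabla^{i-1}\beta$, where $\ell|\d\chi|\leq C$, and integrate by parts. Induction on $i\leq6$ gives
\[
\norm{\mathcal{T}\alpha}_*\leq C(\norm{\alpha}_*+\norm{\mathcal{T}\alpha}_{L^2})\leq C\norm{\alpha}_*.
\]

Now set $\beta_a=\mathcal{T}(\sum_bS_{ab}\omega_b)$, with $S$ a symmetric matrix of functions. The equations $(\omega+\beta)_a\wedge(\omega+\beta)_b=2\delta_{ab}\mu$ become
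\[
-2S=Q+SQ+QS+S^2+SQS+\bigl(\beta^-_a\wedge\beta^-_b/2\mu\bigr)_{ab}.
\]
For small $\delta$ the contraction principle gives a unique solution in the ball $\norm{S}_*\leq\norm{Q}_*$. The estimates follow from \eqref{eq:Sob}, and the symmetry follows from uniqueness. The equation can be solved pointwise as $\beta^+=F(x,\beta^-)$, where $F$ is smooth and has small derivative in $\beta^-$. Then $\d\beta=0$ is an overdetermined elliptic system for $\beta^-\in C^3$, so $\beta$ is smooth. Finally, the new curvature is bounded by $C(|\Rm|+\sum_{i\leq2}\ell^{i-2}|\nabla^i\beta|)$.
\end{proof}

\section{Negative mass}\label{sec:neg}

In this section we prove Theorem \ref{thm:ALF}(a). Let $M$ be $D_n$ ALF with $n\leq1$ and circle length $2\pi$. Its isometry group is compact, since it preserves the compact set where $|\Rm|$ is maximal.

\subsection{Symmetries}

We first show that an isometry of $M$ is asymptotic to one of the model.

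\begin{lem}\label{lem:action}
Let $\gamma$ be an isometry of $M$ with $\gamma^*\omega=A\omega$, where $A\in\SO(3)$. There is a unique $\bar\gamma\in\{A,A\sigma\}$ such that $\dist(\gamma p,\bar\gamma p)=O(r(p)^{-1})$. The estimate is uniform in $\gamma$.
\end{lem}

\begin{proof}
The curvature of $g_V$ is an endomorphism of the anti-self-dual forms, with eigenvalues a non-zero constant times $(r+m)^{-3}(2,-1,-1)$. The simple eigenline is spanned by $\phi=\d r\wedge\eta-V*\d r$. By \eqref{eq:ALF}, the curvature of $g$ differs from this by $O(r^{-5})$, with derivative $O(r^{-6})$. So a suitable function $c|\Rm|^{-1/3}-m$ is isometry invariant, equals $r+O(r^{-1})$, and has differential $\d r+O(r^{-2})$. Likewise the simple eigenline for $g$ is invariant and lies within $O(r^{-2})$ of $\R\phi$.

As $\iota^*\phi=-\phi$, the cover $P\to P/\iota$ is the orientation cover of this line. Hence $\gamma$ has a lift to $P$ that commutes with $\iota$ and satisfies
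\[
\gamma^*r=r+O(r^{-1}),\qquad\gamma^*\d r=\d r+O(r^{-2}),\qquad\gamma^*\phi=\phi+O(r^{-2}).
\]
In the model we have
\[
\eta=V\phi(\nabla r,\cdot),\qquad \d x_a=-\omega_{V,a}(\xi,\cdot),\qquad x_a=rV\omega_{V,a}(\nabla r,\xi),
\]
and $\xi$ is metrically dual to $V^{-1}\eta$. It follows that $F=A^{-1}\gamma$ satisfies
\[
F^*\eta=\eta+O(r^{-2}),\qquad F^*\d x=\d x+O(r^{-2}),\qquad F^*x=x+O(r^{-1}).
\]
Parallel transport $F(p)$ along the segment from $x(F(p))$ to $x(p)$. The result is $p$ rotated through some angle $\theta(p)$. Since $\d\eta=O(r^{-2})$, we have $\d\theta=F^*\eta-\eta+O(r^{-3})=O(r^{-2})$. Thus $\theta=\theta_0+O(r^{-1})$ for a constant $\theta_0$. As $F$ commutes with $\iota$, we have $\theta\circ\iota=-\theta$, so $\theta_0\in\{0,\pi\}$.
\end{proof}

Since $b_2(M)\leq1$, the triple of classes $[\omega]$ is a multiple of a unit vector $e\in\R^3$. Let $G\cong\mathrm{O}(2)$ be the group of $A\in\SO(3)$ with $Ae=\pm e$, and define the character $\chi$ of $G$ by $Ae=\chi(A)e$.

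\begin{lem}\label{lem:group}
Every $A\in G$ arises from an isometry $\gamma$ with $\gamma^*\omega=A\omega$.
\end{lem}

\begin{proof}
Let $c$ be the identity if $n=0$ or $\chi(A)=1$. Otherwise let $c$ be complex conjugation on $\mathbb{CP}^2\setminus\mathbb{RP}^2$, which preserves orientation and acts as $-1$ on $H^2$. The triples $\omega$ and $Ac^*\omega$ have the same classes and circle length. By Theorem \ref{thm:Torelli}, $F^*\omega=Ac^*\omega$ for some diffeomorphism $F$. Take $\gamma=Fc^{-1}$.
\end{proof}

Let $K$ be the compact group of all these isometries. By Lemma \ref{lem:action}, $\gamma\mapsto\bar\gamma$ is a continuous homomorphism from $K$ to $G\times\{1,\sigma\}$. If it is onto, replace $K$ by the preimage of $G$. In all cases the image is now the graph of a homomorphism $G\to\{1,\sigma\}$. So $\bar\gamma=A$ when $\chi(A)=1$. When $\chi(A)=-1$, either always $\bar\gamma=A$ or always $\bar\gamma=A\sigma$.

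\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:ALF}(a)]
Using Haar probability measure on $K$, define
\[
\Pi f=\int_K\chi(A)\,\gamma^*f,\qquad\bar\Pi f=\int_K\chi(A)\,\bar\gamma^*f,
\]
the second for functions supported on the end. Then $\Pi$ is an orthogonal projection commuting with $\Delta$. The manifold $M$ has bounded geometry, so $|\d f|$ is locally controlled by the $H^4$ norm. Hence Lemma \ref{lem:action} gives
\begin{equation}\label{eq:proj}
\norm{\Pi f-\bar\Pi f}_{L^2}\leq CR^{-1}\norm{f}_{H^4}\qquad\text{if $f$ is supported in $\{r\geq R\}$.}
\end{equation}

In the spin $j$ representation, the vectors fixed by the rotations about $e$ form a line on which $G$ acts by $\chi^j$. The half-turn acts on $\Y_{s,j}$ by $(-1)^s$. As $\Y_{0,j}=0$ for odd $j$, the operator $\bar\Pi$ kills every function that is constant on the fibres. On the other hand, for $j\geq|m|$ of the right parity there is a non-zero $Y\in\Y_{1,j}$ with $\bar\Pi Y=Y$.

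Let $\Sigma$ lie in the essential spectrum of $\Delta$ on the range of $\Pi$. Choose orthonormal $f_i=\Pi f_i$ with spectral support shrinking to $\Sigma$. They are bounded in every $H^k$ and tend to zero locally smoothly. So we may cut them off to $\{r\geq R\}$ with an error tending to zero in $H^4$. By \eqref{eq:proj}, the fibre average of the cut-off function has $L^2$ norm at most $C/R+o(1)$. We have $|\d f|^2_{g_V}\geq V(\xi f)^2$, and $-\xi^2\geq1$ on functions with zero fibre average. Therefore $\Sigma=\lim\norm{\d f_i}_{L^2}^2\geq1-C/R$ for all large $R$, and so $\Sigma\geq1$.

Now take $f_R$ as in Lemma \ref{lem:quasi}, with the above $Y$. By \eqref{eq:proj}, $\norm{\Pi f_R}_{L^2}\geq\frac12\norm{f_R}_{L^2}$ for large $R$. Hence
\[
\norm{(\Delta-\lambda_R)\Pi f_R}_{L^2}\leq CR^{-5/4}\norm{\Pi f_R}_{L^2}.
\]
So $\Delta$ on the range of $\Pi$ has a point of spectrum within $CR^{-5/4}$ of $1-|m|/R$. For large $R$ this point lies below $1$, so it is an eigenvalue. These eigenvalues tend to $1$ as $R\to\infty$.
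\end{proof}

\section{Non-negative mass}\label{sec:nonneg}

We now prove Theorem \ref{thm:ALF}(b). Let $M$ be $D_n$ ALF with $m=n-2\geq0$ and circle length $2\pi$.

\subsection{The reduced equation}

The constant in the next estimate does not depend on the distance from $\lambda$ to the threshold $s^2$. Norms in this subsection are those of $L^2(0,\infty)$.

\begin{lem}\label{lem:ODE}
Let $\lambda>0$ and let $q$ be as in \eqref{eq:q}. Suppose that $y\in H^2(0,\infty)$ vanishes on $(0,R]$, and that $f=-y''+qy$ has $r^{9/4}f\in L^2$. Assume one of the following:
\[
\text{(i) }\lambda>s^2;\qquad\text{(ii) }q\equiv0;\qquad\text{(iii) }q\geq2r^{-2}\text{ on }[R,\infty).
\]
Then $\norm{r^{1/4}y}\leq C\norm{r^{9/4}f}$ for an absolute constant $C$.
\end{lem}

\begin{proof}
In case (iii) let $\rho=\min(r,T)^{5/4}$, so that $(\rho'/\rho)^2\leq\frac{25}{16}r^{-2}$. Then
\[
\int\rho^2yf=\int((\rho y)')^2+(q\rho^2-\rho'^2)y^2\geq\tfrac7{16}\norm{\rho y/r}^2.
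\]
Apply Cauchy--Schwarz and let $T\to\infty$.

In the other cases let $I(r)=\int_r^\infty|f|$. Then $I=o(r^{-7/4})$, and $r^{5/4}I\in L^2$ by Hardy's inequality. The function $\mathcal{F}=y'^2-qy^2$ tends to zero and satisfies $\mathcal{F}'=-q'y^2-2fy'$. In case (i), $\mathcal{F}$ is comparable to $y'^2+y^2$ for large $r$ and $q'=O(r^{-2})$, so Gronwall's inequality gives $|y|+|y'|=O(I)$. In case (ii), $|y'|\leq I$ and $y=o(r^{-3/4})$. These bounds justify Hardy's inequality
\begin{equation}\label{eq:Hardy}
\norm{r^{1/4}y}\leq\tfrac43\norm{r^{5/4}y'}<\infty.
\end{equation}
They also show that $r^{7/2}\mathcal{F}+cr^{5/2}yy'-\frac{5c}4r^{3/2}y^2$ tends to zero at infinity, for any constant $c$. Integrating its derivative gives
\begin{multline}\label{eq:mult}
\int(\tfrac72+c)r^{5/2}y'^2+\bigl((c-\tfrac72)q-rq'\bigr)r^{5/2}y^2-\tfrac{15c}8r^{1/2}y^2\\
=\int f\,(2r^{7/2}y'+cr^{5/2}y).
\end{multline}
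If $j\geq1$, take $c=\frac52$. The term of order $1/r$ in $q$ drops out, and $-q-rq'=j(j+1)r^{-2}+\lambda-s^2\geq2r^{-2}$. By \eqref{eq:Hardy} the left side of \eqref{eq:mult} is at least
\[
6\norm{r^{5/4}y'}^2-\tfrac{43}{16}\norm{r^{1/4}y}^2\geq\tfrac{11}9\norm{r^{5/4}y'}^2.
\]
If $j=0$, then $ms=0$ and $q=-(\lambda-s^2)(1+m/r)$. Take $c=0$ and note that $-\frac72q-rq'\geq0$. In both cases the right side of \eqref{eq:mult} is at most $C\norm{r^{9/4}f}\norm{r^{5/4}y'}$, and the result follows from \eqref{eq:Hardy}.
\end{proof}

\subsection{Local finiteness}

\begin{proof}[Proof of Theorem \ref{thm:ALF}(b)]
Write $\norm{u}_\tau=\norm{r^\tau u}_{L^2(M)}$. If the statement fails, there are mutually orthogonal $u_i\in\E^0(\lambda_i)$ with $\lambda_i\to\lambda_\infty<\infty$. Normalise them by $\norm{u_i}_{-3/4}=1$. We pass to subsequences freely.

\paragraph{Step 1: the weighted estimate.}
Choose $R$ large, so that $s^2-\lambda_i\geq2R^{-2}$ for all $i$ and all integers $s$ with $s^2>\lambda_\infty$. Let $\zeta(r)$ be a cut-off equal to $0$ for $r\leq R$ and to $1$ for $r\geq R+1$. Let $u$ solve $\Delta u=\lambda u$ with $\lambda$ in a bounded set. Then \eqref{eq:ALF} and local elliptic estimates give
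\begin{equation}\label{eq:F}
\norm{V(\Delta_V-\lambda)(\zeta u)}_{\tau+3}\leq C\norm{u}_\tau\qquad(\tau=-\tfrac34,\,0).
\end{equation}

Expand $\zeta u_i$ in an orthonormal basis adapted to the spaces $\Y_{s,j}$, as in \eqref{eq:ODE}. If $\lambda_i>s^2$, case (i) of Lemma \ref{lem:ODE} applies. If $\lambda_i\leq s^2$ and $j\geq1$, case (iii) applies, because $m\geq0$. If $\lambda_i\leq s^2$ and $j=0$, then $s\neq0$, so $m=0$ and $q=s^2-\lambda_i$. For large $i$, case (ii) or (iii) then applies unless
\begin{equation}\label{eq:exc}
m=0,\qquad j=0,\qquad s^2=\lambda_\infty>\lambda_i.
\end{equation}
Suppose \eqref{eq:exc} does not occur. Summing over the basis and using \eqref{eq:F} gives $\norm{u_i}_{1/4}\leq C$. With local elliptic estimates, this makes $(u_i)$ precompact in $L^2$. Orthogonality forces $u_i\to0$ in $L^2$, contrary to the normalisation. This finishes the proof when $n\geq3$.

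\paragraph{Step 2: the massless threshold.}
It remains to treat \eqref{eq:exc}, so let $\lambda_i=s^2-\kappa_i^2$ with $0<\kappa_i\to0$. The space $\Y_{s,0}$ is spanned by one unit vector $Y$. Let $z_i=r^{-1}y_iY$ be the corresponding component of $\zeta u_i$. By Step 1, $\norm{u_i-z_i}_{1/4}\leq C$, so we may assume that $u_i-z_i$ converges in $L^2$.

We have $-y_i''+\kappa_i^2y_i=f_i$, with $r^{9/4}f_i$ bounded in $L^2(R,\infty)$. Thus
\[
y_i(r)=\int G_{\kappa_i}(r,t)f_i(t)\,\d t,\qquad G_\kappa(r,t)=\kappa^{-1}e^{-\kappa\max(r,t)}\sinh\bigl(\kappa\min(r,t)\bigr).
\]
The kernel satisfies $0\leq G_\kappa\leq\min(r,t)$ and $\kappa\int G_\kappa\,\d r=(1-e^{-\kappa t})/\kappa\leq t$. Therefore
\begin{equation}\label{eq:yi}
\sup|y_i|\leq C,\qquad\kappa_i\int|y_i|\leq C.
\end{equation}
In particular $\norm{u_i}_{-5/8}\leq C$. So $u_i$ converges in $\norm{\cdot}_{-3/4}$ to some $u\neq0$ with $\Delta u=s^2u$. Let $y$ and $f$ be the corresponding coefficients for $u$, and put $a=\int tf(t)\,\d t$. Then $r^{9/4}f_i\to r^{9/4}f$ weakly in $L^2$. Consequently $y_i\to y$ pointwise, and
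\begin{equation}\label{eq:y}
y(r)=a-\int_r^\infty(t-r)f(t)\,\d t,\qquad\kappa_i\int y_i\to a.
\end{equation}

For $i\neq k$ write $0=\ip{u_i}{u_k}_{L^2}=B_{ik}+\int y_iy_k\,\d r$. In the model measure $\zeta u_i-z_i$ is orthogonal to $z_k$. So $B_{ik}$ consists of $\ip{u_i-z_i}{u_k-z_k}_{L^2}$ and of integrals carrying a weight $O(r^{-3})$. Hence $B_{ik}$ has a finite limit $B$ as $i,k\to\infty$. Let first $k\to\infty$, using \eqref{eq:yi}, and then $i\to\infty$. We obtain
\begin{equation}\label{eq:limit}
\int y_iy\,\d r\to-B.
\end{equation}

Since $y$ is bounded and tends to $a$ at infinity, \eqref{eq:yi} and \eqref{eq:y} give $\kappa_i\int y_iy\to a^2$. Comparing with \eqref{eq:limit}, we find $a=0$. Now \eqref{eq:y} gives $y=O(r^{-3/4})$, so $u\in L^2$. Then \eqref{eq:F} with $\tau=0$ gives $r^3f\in L^2$, and so $y=O(r^{-3/2})$ is integrable. By dominated convergence in \eqref{eq:limit}, $B+\int y^2=0$. But $B+\int y^2=\norm{u}_{L^2}^2>0$, which is a contradiction.
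\end{proof}

\section{Long circles}\label{sec:vanish}

In this section we prove Theorem \ref{thm:vanish}, so $m=n-2\geq1$. Let $(X,g_X,\omega_X)$ be the ALE space with the given classes (Theorem \ref{thm:Torelli}).

\subsection{The metric}

For small $\eps>0$ we use the model \eqref{eq:GH} on $P/\iota$ with
\[
V=\eps+m/r=w/r,\qquad w=m+\eps r.
\]
Its circle length is $2\pi\eps^{-1/2}$. For $\eps=0$ it is the flat cone $\mathbb{C}^2/\Gamma$, with radius $2\sqrt{mr}$ and triple $\omega_0$. We identify the end of $X$ with that of the cone, and extend $r$ to a function $r\geq1$ on $X$. Put $\ell=c\sqrt{rw}$, with $c$ small and fixed.

\begin{lem}\label{lem:metric}
For small $\eps$, the $D_n$ ALF metric with the given classes and circle length $2\pi\eps^{-1/2}$ is isometric to a metric $g$ on $X$ with the following properties. As $\eps\to0$, $g\to g_X$ in $C^3$ on compact sets. On the end, uniformly in $\eps$,
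\begin{equation}\label{eq:close}
|\nabla^i(g-g_V)|\leq Cr^{-1/2}w^{-1}\ell^{-i}\qquad(i\leq3).
\end{equation}
\end{lem}

\begin{proof}
The link of the cone has $b_2=0$, so radial integration gives $\omega_X=\omega_0+\d b$ with $|\nabla^ib|=O(r^{-(3+i)/2})$. Also $\omega_V=\omega_0+\eps\,\d b'$, where $b'_a=\frac12\,r\partial_r\lrcorner*\d x_a$ has $|\nabla^ib'|=O(r^{(3-i)/2})$. Both are measured in the cone metric. Put $r_\eps=\eps^{-1/3}$, and let $\chi$ cut off from $1$ at $r=r_\eps$ to $0$ at $r=2r_\eps$. The triple
\[
\omega=\omega_0+\d\bigl(\chi b+(1-\chi)\eps b'\bigr)
\]
extends over $X$ by $\omega_X$ and is cohomologous to it.

On a Euclidean ball of radius $r/2$ about $x$, $V$ varies by a bounded factor and its $i$th derivatives are $O(Vr^{-i})$. After unwrapping the fibres, $g_V$ therefore has bounded geometry at the scale $r\sqrt V=\ell/c$. The fibres have length $O(\ell)$, so $\nu^2$ is comparable to $Vr^3=r^2w$. Thus \eqref{eq:bounds} holds with $A$ independent of $\eps$.

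The error $Q$ is supported in $\{r_\eps\leq r\leq2r_\eps\}$. This region has volume $O(r_\eps^2)$, and there $\ell^i|\nabla^iQ|=O(\eps^{2/3})$. So $\norm{Q}_*=O(\eps^{1/3})$, and Lemma \ref{lem:glue} gives an exact correction with
\[
\ell^i|\nabla^i\beta|\leq C\eps^{1/3}r^{-1}w^{-1/2}\qquad(i\leq3).
\]
The difference $\omega-\omega_V$ is $O(r^{-2})$ and is supported in $\{r\leq2r_\eps\}$, where $w$ is bounded. As $w\leq Cr$, we obtain \eqref{eq:close} and the convergence. Remark \ref{rmk:type} and Theorem \ref{thm:Torelli} identify the resulting metric.
\end{proof}

\subsection{The virial identity}

The mass enters through the convexity of $r$. In the model, $|\d r|^2=r/w$. The Hessian of $r$ has eigenvalue
\[
\kappa=-\frac{V'}{2V^2}=\frac m{2w^2}
\]
in the radial and fibre directions, and eigenvalue $1/w-\kappa\geq\kappa$ in the other two. Hence $\Delta_Vr=-2/w$ and $\Delta_V^2r=-4\eps mw^{-4}$. Also $|\nabla^ir|\leq Cr\ell^{-i}$.

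Let $r_0$ be large and put $\delta=r_0^{-1/2}$. By \eqref{eq:close}, on $\{r\geq r_0\}$ the metric $g$ satisfies
\begin{equation}\label{eq:convex}
\Hess r\geq(1-C\delta)\kappa g,\qquad|\Delta^2r+4\eps mw^{-4}|\leq C\delta r^{-1}w^{-3}.
\end{equation}
We will fix $r_0$, independently of $\eps$ and $\lambda$, so that all multiples $C\delta$ below are small.

Let $u\in\E^0(\lambda)$. Let $\zeta(r)$ be a cut-off equal to $0$ for $r\leq r_0$ and to $1$ for $r\geq2r_0$. Let $\varphi(r)$ be smooth, non-decreasing and eventually constant. Define
\[
v=e^\varphi\zeta u,\qquad H=e^\varphi(\Delta-\lambda)e^{-\varphi},\qquad\A v=2\ip{\d r}{\d v}-(\Delta r)v.
\]
Then $Hv=e^\varphi[\Delta,\zeta]u$ is supported in $\{r_0\leq r\leq2r_0\}$. With primes denoting $r$-derivatives,
\[
Hv=\Delta v-(\lambda+|\d\varphi|^2)v+\varphi'\A v+\varphi''|\d r|^2v .
\]
Since $v\A v=\operatorname{div}(v^2\nabla r)$, integration by parts gives
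\begin{align}
\int Hv\,\A v&=\int2\Hess r(\nabla v,\nabla v)+\varphi'(\A v)^2\notag\\
&\qquad+\int\Bigl(\bigl\langle\d r,\d(|\d\varphi|^2-\varphi''|\d r|^2)\bigr\rangle-\tfrac12\Delta^2r\Bigr)v^2,\label{eq:virial}\\
\int Hv\,\kappa v&=\int\kappa|\d v|^2-\Bigl(\kappa(\lambda+|\d\varphi|^2)-\tfrac12\Delta\kappa+\ip{\d\kappa}{\d\varphi}\Bigr)v^2.\label{eq:energy}
\end{align}
There are no terms at infinity: for fixed $\eps$ we have $v\in H^2$, and all the coefficients are bounded.

\subsection{High energy}

\begin{lem}\label{lem:high}
There are $\Lambda,\eps_1>0$ such that $\E^0(\lambda)=0$ whenever $\lambda\geq\Lambda$ and $\eps\leq\eps_1$.
\end{lem}

\begin{proof}
Let $J_0$ and $J_1$ be the $L^2$ norms of $u$ on $\{r\leq3r_0\}$ and $\{3r_0<r<4r_0\}$ respectively. We derive two inequalities between them.

\paragraph{Step 1: the interior.}
As in \cite{LR}, consider the harmonic function $u\cosh(\sqrt\lambda t)$ on $\Omega=\{r<4r_0\}\times(-2,2)$. Recall propagation of smallness \cite[\S5]{ARRV}, which follows from the three-ball inequality. If $\Omega$ is connected, $\mathcal{K}\subset\Omega$ is compact and $\mathcal{O}\subset\Omega$ is open and non-empty, then harmonic functions satisfy
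\[
\norm{U}_{L^2(\mathcal{K})}\leq C\norm{U}^\theta_{L^2(\mathcal{O})}\norm{U}_{L^2(\Omega)}^{1-\theta}.
\]
The constants $C$ and $\theta\in(0,1)$ are uniform for metrics that are $C^1$ close to a fixed one. By Lemma \ref{lem:metric} we obtain, uniformly in $\eps$ and $\lambda$,
\begin{equation}\label{eq:interior}
J_0\leq Ce^{2\sqrt\lambda}J_1^\theta(J_0+J_1)^{1-\theta}.
\end{equation}
Put $c_0=\int_{2r_0}^{3r_0}\sqrt{m/r}\,\d r$ and $N=3/(\theta c_0)$.

\paragraph{Step 2: the exterior.}
Choose a smooth $\psi(r)\geq0$ which equals $N$ for $r\leq4r_0$, vanishes for large $r$, and satisfies $|r\psi'|\leq\frac14$. Let $\varphi=\sqrt\lambda\,\phi$, where $\phi'=\psi\sqrt{m/r}$.

Take $\eps_1$ so small that $\eps r\leq\delta$ on the support of $\psi$. There, for $r\geq r_0$, we have $\kappa=\frac1{2m}+O(\delta)$ and $|\d r|^2=\frac rm(1+h)$ with $|h|+\ell|\d h|=O(\delta)$. The constants do not depend on $N$. Hence $|\d\phi|^2=\psi^2(1+h)$ and
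\[
\bigl\langle\d r,\d|\d\phi|^2\bigr\rangle\geq-\bigl(\tfrac1{4m}+C\delta\bigr)(1+\psi^2).
\]
It follows that on all of $\{r\geq r_0\}$,
\begin{equation}\label{eq:pos}
\tfrac32\kappa(1+|\d\phi|^2)+\bigl\langle\d r,\d|\d\phi|^2\bigr\rangle\geq\tfrac34\kappa.
\end{equation}

Subtract $\frac32$ times \eqref{eq:energy} from \eqref{eq:virial}. By \eqref{eq:convex} the terms containing derivatives of $v$ add up to something non-negative. The coefficient of $v^2$ is $\lambda$ times the left side of \eqref{eq:pos}, plus an error bounded by $C_N(1+\sqrt\lambda)\kappa$. So for $\lambda$ large, independently of $\eps$,
\begin{equation}\label{eq:Carleman}
\tfrac12\lambda\int\kappa v^2\leq\int Hv\,(\A v-\tfrac32\kappa v)\leq C_N\lambda\,e^{2\varphi(2r_0)}J_0^2 .
\end{equation}
In the last inequality we used the support of $Hv$ and the Caccioppoli inequality $\int_{r\leq2r_0}|\d u|^2\leq C\lambda J_0^2$. Therefore $J_1\leq C_Ne^{-c_0N\sqrt\lambda}J_0$.

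Inserting this in \eqref{eq:interior} gives $J_0\leq C_Ne^{-\sqrt\lambda}J_0$. For large $\lambda$ we conclude that $J_0=0$, and then $u=0$ by \eqref{eq:Carleman}.
\end{proof}

\subsection{Non-existence}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
By Proposition \ref{prop:mult} and Lemmas \ref{lem:metric} and \ref{lem:high}, it suffices to show that there is no eigenvalue in $(0,\Lambda]$ for small $\eps$. Take $\varphi=0$, so that $v=\zeta u$.

The model volume form is $rw\,\d r$ times a fixed measure on the link. Multiply the identity $(rw^{-2})'=w^{-2}-2\eps rw^{-3}$ by $v^2$, integrate in $r$ and use Cauchy--Schwarz. This gives the Hardy inequality
\[
\int r^{-1}w^{-3}v^2\leq C\int\bigl(\kappa|\d v|^2+\eps w^{-4}v^2\bigr),
\]
with $C$ independent of $\eps$ and $r_0$. It allows us to absorb the error terms of \eqref{eq:convex} in \eqref{eq:virial}, and we obtain
\begin{equation}\label{eq:low}
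\int\bigl(\kappa|\d v|^2+r^{-1}w^{-3}v^2\bigr)\leq C\norm{u}^2_{H^1(r\leq2r_0)}.
\end{equation}

Suppose there are eigenfunctions $u_i$ for $\eps_i\to0$, with eigenvalues tending to some $\lambda\in[0,\Lambda]$. By \eqref{eq:low} we may normalise the norm on its right side to be $1$. A subsequence then converges in $C^1_{\mathrm{loc}}$ to a function $u\neq0$ on $(X,g_X)$ with
\[
\Delta u=\lambda u,\qquad\int_X\bigl(|\d u|^2+r^{-1}u^2\bigr)<\infty.
\]
Test the equation against $\chi(r/T)^2u$, where $\chi$ is a cut-off. The gradient of $\chi(r/T)$ is $O(r^{-1/2})$, so $\lambda\int\chi(r/T)^2u^2\to\int|\d u|^2$ as $T\to\infty$.

If $\lambda=0$ then $u$ is constant, and so it is zero because $r^{-1}$ is not integrable. If $\lambda>0$ then $u\in L^2$. But an ALE space has no $L^2$ eigenfunctions \cite{Donnelly}, \cite[Proposition 1.11]{ACCL}. Either way we have a contradiction.
\end{proof}

\section{Eigenforms from an involution}\label{sec:exist}

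We now prove Theorem \ref{thm:exist}. We use Sen's construction, filling every fixed point with the double cover $M_{\mathrm{AH}}$ rather than with the Atiyah--Hitchin manifold. The half-turn of the fibres then survives as a global isometry.

\subsection{The construction}

Let $B=\R^{3-h}\times T^h$ be flat, with $h\in\{0,1,2\}$. The map $y\mapsto-y$ has $2^h$ fixed points $q$. Choose points $p_1,\dots,p_l$ such that the $2l$ points $\pm p_i$ are distinct.

Let $G$ be the even Green's function of $B$ with pole $1/(2|y|)$. We normalise it so that at infinity it is $o(1)$, $-c\log|y|+o(1)$ or $-c|y_3|+o(1)$ for $h=0,1,2$ respectively, where $c>0$ and $y_3$ is the non-compact coordinate when $h=2$. Set
\[
W(y)=\sum_iG(y-p_i)-\sum_qG(y-q),\qquad U(y)=W(y)+W(-y).
\]
We consider the following cases. The last column is justified in Lemma \ref{lem:family}.
\[
\begin{array}{c|c|c|c}
h&l&U\text{ at infinity}&\text{type}\\\hline
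0&l\geq1&\to0&D_{l+1}\text{ ALF}\\
1&2&\to0&\text{ALG}\\
2&4&\to0&\text{ALH}\\
1&l<2&\to\infty\text{ logarithmically}&\text{ALG*}\\
2&l<4&\to\infty\text{ linearly}&\text{ALH*}
\end{array}
\]

The periods of $*\d W$ over small spheres lie in $2\pi\mathbb{Z}$. If $h=2$ we add a multiple of $y_3$ to $W$ so that the same holds over $T^2$; this does not change $U$. So $*\d W$ is the curvature of a circle bundle $P_W$. Let $P$ be the tensor product of $P_W$ with the dual of its pull-back under $y\mapsto-y$. Then $P$ has curvature $*\d U$. Exchanging the two factors gives an involution $\iota$ of $P$ which covers $y\mapsto-y$ and reverses the connection.

For large $t$, put $x=ty$ and
\[
V=1+t^{-1}U(x/t),
\]
so that $*\d V$ is again the curvature of $P$. The structure \eqref{eq:GH} extends smoothly over one added point above each $\pm tp_i$. Near $tq$ we have $V=1-1/r+O(1/t)$, where $r=|x-tq|$. Let $R$ be large and $t\gg R$. Then $V\geq\frac12$ outside the balls $\{r<R\}$. We remove these balls and divide by $\iota$.

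\begin{lem}\label{lem:family}
In each case of the table there are gravitational instantons $M_{R,t}$ of the stated type, for $R$ large and $t\geq t(R)$, with an isometric involution $\sigma$. They have the following properties.
\begin{itemize}
\item[(a)] The end is identified with that of $P/\iota$ so that $\sigma$ is the half-turn and $|g-g_V|\to0$ at infinity.
\item[(b)] As $R\to\infty$ with $t\geq t(R)$, the metric converges $\sigma$-equivariantly to that of $M_{\mathrm{AH}}$, in $C^3$ on compact subsets of $M_{\mathrm{AH}}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\omega_0$ be the triple of the $D_1$ model, with potential $1-1/r$. By Example \ref{eg:AH} and radial integration, $\omega_{\mathrm{AH}}=\omega_0+\d b$, where $b$ is $\sigma$-invariant and $|\nabla^ib|=O(r^{-2-i})$.

On the annulus $\{R\leq r\leq2R\}$ about $tq$, the bundle $P$ has the same degree as the model bundle. We can identify the two so that their connections differ by a $1$-form on the base which is odd under the antipodal map and tends to zero smoothly as $t\to\infty$. The two involutions then differ by a constant rotation of the fibres. We remove it by composing the identification with half of this rotation. The quotient annulus has $b_2=0$, so on it $\omega_V=\omega_0+\d b_t$, where $b_t$ is $\sigma$-invariant and tends to zero smoothly.

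Glue in a copy of $M_{\mathrm{AH}}$ at each $q$, using the triple $\omega_0+\d(\chi b+(1-\chi)b_t)$, where $\chi$ cuts off from $1$ at $r=R$ to $0$ at $r=2R$. The result is a closed $\sigma$-invariant triple with complete metric.

If $U\to0$, take $\ell=1$; the geometry is uniformly bounded. Otherwise fix a smooth even function $\varrho\geq0$ on $B$ which vanishes near the poles and equals $U$ near infinity, and take $\ell^2=1+t^{-1}\varrho(x/t)$. Away from the poles, $\ell^2$ is comparable to $V$, and all derivatives of $V$ are $O(V)$ on unit balls of the base. After unwrapping the fibres, the geometry is therefore bounded at scale $\ell$, and $\nu^2$ is comparable to $V$.

Thus \eqref{eq:bounds} holds uniformly. The error is supported on the annuli, and $\norm{Q}_*\leq CR^{-3/2}$ once $t\geq t(R)$. Lemma \ref{lem:glue} gives a $\sigma$-invariant hyperk\"ahler triple satisfying (a) and (b).

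On the end, $|\Rm(g_V)|\leq C(V^{-2}|\partial^2V|+V^{-3}|\partial V|^2)$, where the derivatives are Euclidean. This is square-integrable in all five cases, so $M_{R,t}$ is a gravitational instanton. Its asymptotic cone is $\R^3/{\pm1}$, $\R^2/{\pm1}$ or a half-line for $h=0,1,2$. The volumes of unit balls tend to zero exactly when $V\to\infty$. For $h=0$ the Euler characteristic is $l+2$, as $M_{\mathrm{AH}}$ contributes $2$ and each pair $\pm p_i$ contributes $1$. Remark \ref{rmk:type} now gives the type.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Restrict $\Delta$ to the functions on $M_{R,t}$ that are odd under $\sigma$. On the end, such a function has zero average on each fibre. By Lemma \ref{lem:family}(a),
\[
\int|\d f|^2\geq(1-o(1))\int Vf^2
\]
for odd $f$ whose support moves out to infinity. The essential spectrum is unaffected by imposing Dirichlet conditions on a compact $\sigma$-invariant domain. So on odd functions it is contained in $[\liminf V,\infty)$, where the limit is taken at infinity.

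In types ALG* and ALH* we have $V\to\infty$. The essential spectrum on odd functions is empty, and (b) follows.

In the other cases $V\to1$. Apply Lemma \ref{lem:quasi} on $M_{\mathrm{AH}}$; the functions $f_{R_i}$ it provides are odd. Choose $R_1<\dots<R_N$ so that the closed intervals with centres $1-1/R_i$ and radii $2CR_i^{-5/4}$ are disjoint and contained in $(0,1)$. By Lemma \ref{lem:family}(b), for large $R$ the estimate of Lemma \ref{lem:quasi} holds on $M_{R,t}$ for each $f_{R_i}$, with constant $2C$. So each interval meets the spectrum on odd functions, and therefore contains an eigenvalue. This proves (a).
\end{proof}

\section{Physical interpretation}\label{sec:physics}

The comments in this section are heuristic. In type IIA string theory a $D_n$ ALF space describes an O6-plane together with $n$ D6-branes \cite{Sen}. Momentum around the circle is D0-brane charge, and $L^2$ eigenforms are bound states \cite[\S8]{ACCL}.

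A distant D0-brane is attracted when $n\leq1$, is repelled when $n\geq3$, and feels no Coulomb force when $n=2$. Theorem \ref{thm:ALF} says that an infinite tower of bound states below a threshold occurs exactly in the attractive case, wherever the D6-brane of a $D_1$ space is placed.

In Theorem \ref{thm:exist}, one D6-brane sits on each O6-plane and the others are far away. The force near the plane is then attractive whatever the total charge, and the symmetry $\sigma$ prevents a state of odd D0-brane charge from decaying into neutral ones. In Theorem \ref{thm:vanish} all the branes are close to the plane, and no bound state remains.

\end{document}
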